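\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{MASTER FORMULAE FOR THE HEAT KERNEL TRACE\\
ON FLAT MANIFOLDS WITH CURVED BOUNDARY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive non-iterative master formulae for the heat kernel trace on a flat
manifold with an arbitrary smooth boundary. They hold for any number of
insertions of a matrix potential, of the boundary shape and of a Robin function,
and give each term of the short-time expansion as a finite sum, with no
parameter integral left. We use them to compute the Dirichlet and Robin
coefficient $a_3$ of every smooth Euclidean domain, one order beyond the known
$a_{5/2}$, and the half-space coefficients $a_5$ and $a_{11/2}$.
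\end{abstract}

\section{Heat kernel trace on manifolds with boundary}

One-loop divergences and anomalies of a scalar field with fluctuation operator
$H=-\Box+V$ are read off from the short-time expansion
\begin{equation}
K(T)=\Tr e^{-TH}\sim\frac1{(4\pi T)^{D/2}}\sum_{n=0,\frac12,1,\dots}a_n\,T^n .
\end{equation}
We take $M$ flat and compact, of dimension $D=d+1$, and impose either the
Dirichlet condition or the Robin condition $(\partial_n+S)\phi=0$, with $n$ the
inward unit normal. Each $a_n$ is a bulk integral plus the boundary integral of
a universal polynomial of weight (mass dimension) $2n-1$ in $V$, $S$, the second
fundamental form $L$ and their derivatives. Its numerical coefficients do not
depend on $D$, and the expansion may be differentiated with respect to
parameters of the problem \cite{BG,Gilkey}.

Bastianelli, Corradini, Pisani and Schubert \cite{BCPS} combined the worldline
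formalism \cite{Schubert} with image charges to obtain master formulae for $n$
insertions of $V$ on the half-space, with Dirichlet or Neumann conditions. These
contain integrals over worldline times and singular integrals over auxiliary
momenta, and were evaluated up to $a_{9/2}$. The image method has also been
applied to Robin conditions \cite{BCP}, to the ball \cite{CEHMP}, to spinors
\cite{Manzo}, and to Yang--Mills fields with a general collar metric, where it
gave the first three coefficients \cite{CMP}. For a general curved boundary the
highest coefficient known to us, by any method, is $a_{5/2}$ \cite{a5}. Higher
orders are available for balls \cite{ball}, for planar domains \cite{planar} and
for certain families of terms in $S$ \cite{BFSV}. A recent expansion of the
nonlocal effective action in the extrinsic curvature is given in
Ref.~\cite{BFGM}.

Here we avoid the reflection of the potential altogether. This leads to the
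master formulae (\ref{masterD}), (\ref{masterR}), which allow a curved boundary,
to the coefficient $a_3$ in (\ref{a3D}), (\ref{a3R}), and to the half-space
coefficients of Section~\ref{half}. Several ingredients are classical. These are
the reduction of determinants to the boundary \cite{BFK,BN}, the Riccati
equation for the Dirichlet-to-Neumann operator \cite{LU}, whose half-line
version underlies the trace identities of Ref.~\cite{BF}, and the expansion of
that operator in the shape of the boundary \cite{CS}.

\subsection{Reduction to the boundary}

Let $z$ run over a flat $d$-torus, with Laplacian $\Delta$, and let
$M=\{f(z)<y<\ell\}$. The wall $y=\ell$ is an auxiliary Dirichlet wall. The
potential $V(y,z)$ is a smooth Hermitian matrix, defined for all $y$, which
vanishes for $y\ge\ell/2$. We expand in powers of $f$, $V$ and $S$.

This model fixes the coefficients of every smooth domain. Suppose that a
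universal boundary density of weight $2n-1$ integrates to zero on all such
graphs. Its first variation is local, so it vanishes on every hypersurface.
For a dilation this variation is $D-2n$ times the integral, and $D\neq2n$ can be
arranged by multiplying $M$ by a circle.

For large $\lambda$ and $N$, define $W=\log\det(H+\lambda)$ up to polynomials in
$\lambda$ by
\begin{equation}
(-\partial_\lambda)^NW=-\int_0^\infty dT\,T^{N-1}e^{-\lambda T}K(T).
\label{W}
\end{equation}
We write $\simeq$ for equality up to $O(\lambda^{-\infty})$ after $N$
derivatives. Such equalities preserve all the $a_n$.

Let $\mathcal P\eta$ solve $(H+\lambda)u=0$ with value $\eta$ on the lower
boundary and zero on the upper one, and put
$\Lambda\eta=-\partial_n\mathcal P\eta$. The operator $\Lambda$ is
pseudodifferential with parameter $\sqrt\lambda$, has order one and depends
smoothly on the data \cite{BFK,Grubb}. Each $\lambda$-derivative lowers the
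order by two. Boundary traces will always be taken after $N$ such derivatives.
They are then finite and cyclic, and they vanish on polynomials in $\lambda$.

Let $\phi_j$, $\lambda_j$ be the Dirichlet eigenfunctions and eigenvalues.
Green's formula gives
\[
\partial_\lambda\Lambda=\mathcal P^\dagger\mathcal P
=\sum_j\frac{|\partial_n\phi_j\rangle\langle\partial_n\phi_j|}{(\lambda_j+\lambda)^2},
\qquad
\frac1{H_R+\lambda}-\frac1{H_D+\lambda}
=\mathcal P\,\frac1{\Lambda-S}\,\mathcal P^\dagger .
\]
Under an inward displacement $\xi$ of the boundary, Hadamard's formula reads
$\delta\lambda_j=\int\xi\,|\partial_n\phi_j|^2$, summed over a multiplet in case
of degeneracy. Taking traces we obtain
\begin{equation}
\delta W_D\simeq-\Tr\,\xi\Lambda,\qquad
W_R-W_D\simeq\Tr\log(\Lambda-S).
\label{two}
\end{equation}

\subsection{Potential contribution to the heat kernel trace}

Let $\Lambda(y)$ belong to the flat boundary placed at height $y$, and set
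$\omega=\sqrt{\lambda-\Delta}$. Solutions obey $\partial_yu=-\Lambda(y)u$, so
$\Lambda^2-\partial_y\Lambda=\omega^2+V$. With $\Lambda=\omega+R$ this becomes
\begin{equation}
\omega R+R\omega-\partial_yR=V-R^2 .
\label{ric}
\end{equation}
The upper wall changes $R$ only by a negligible smoothing operator. On symbols
the left side of (\ref{ric}) has a unique inverse, namely the geometric series in
$\partial_y$.

In a product $V^{(1)}\cdots V^{(n)}$ let $q+P_j$ be the tangential momentum to
the right of $V^{(j)}$, and $q+P_0$ the one to the left of $V^{(1)}$. Put
$w_j=\omega_j^2=\lambda+(q+P_j)^2$ and let $\partial_j$ be the normal derivative
acting on $V^{(j)}$. Then
\begin{equation}
R=\sum_{n\ge1}(-1)^{n-1}\sum_{\mathcal T}\ \prod_{(i,j)\in\mathcal T}
\frac1{\omega_i+\omega_j-\partial_{i+1}-\dots-\partial_j}\;V^{(1)}\cdots V^{(n)} .
\label{tree}
\end{equation}
Here $\mathcal T$ runs over the complete bracketings of the product. The pairs
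$(i,j)$ label its $2n-1$ subwords $V^{(i+1)}\cdots V^{(j)}$, single letters and
the full word included. To verify (\ref{tree}), note that the left side of
(\ref{ric}) cancels the factor $(0,n)$, and that removing the outermost bracket
splits $\mathcal T$ into the two factors of $R^2$. Similar energy denominators
occur in flat-space wavefunctions \cite{ABP}.

Now move the boundary from $y=0$ to $y=\ell/2$, use the first of (\ref{two}),
and subtract the same identity at $V=0$. For $f=0$ this gives
\begin{equation}
W_D\simeq W_0+\int_0^\infty dy\,\Tr R(y),
\label{flat}
\end{equation}
where $W_0$ refers to the free Dirichlet slab $0<y<\ell$.

\subsection{Shape contribution to the heat kernel trace}

Let $u$ be the solution in $y>0$ with $u(0)=\eta$. Expanding the ordered
exponential that solves $\partial_yu=-\Lambda u$ gives the Taylor series
$u\sim\sum_my^mQ_m\eta$, with $Q_0=1$ and
\begin{equation}
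Q_m=\sum_{k\ge1}\ \sum_{\substack{m_1+\dots+m_k=m\\ m_i\ge1}}(-1)^k\,
\frac{\Lambda^{(m_k-1)}\cdots\Lambda^{(m_1-1)}}
{\prod_{i=1}^k(m_i-1)!\,(m_1+\dots+m_i)} ,
\qquad \Lambda^{(j)}=\partial_y^j\Lambda(0).
\label{Qm}
\end{equation}
Extend $u$ smoothly to $y<0$. In the region $y>\epsilon f$ it solves the
equation up to $O(\epsilon^\infty)$. By elliptic regularity its Cauchy data on
$y=\epsilon f$ are therefore related, to all orders in $\epsilon$, by the
Dirichlet-to-Neumann operator of that region. Call this operator $\Lambda_f$,
absorbing $\epsilon$ in $f$, and put $g=1+|\nabla f|^2$. Since
$\sqrt g\,\partial_n=\partial_y-\nabla f\cdot\nabla$, the operators
\begin{equation}
B_D=\sum_{m\ge0}f^mQ_m,\qquad
B_R=-\sum_{m\ge0}f^m\Big[(m+1)Q_{m+1}-\nabla f\cdot\nabla\,Q_m+\sqrt g\,S\,Q_m\Big]
\label{B}
\end{equation}
satisfy $B_R=\sqrt g\,(\Lambda_f-S)B_D$ as power series.

A change of $f$ gives $\delta B_D\,\eta=\delta f\,\partial_yu|_{y=f}$. Splitting
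$\partial_y$ into its normal and tangential parts, we find
\[
\delta B_D\,B_D^{-1}=-\frac{\delta f}{\sqrt g}\,\Lambda_f
+\frac{\delta f}{g}\,\nabla f\cdot\nabla .
\]
The last term does not depend on $\lambda$, and $\delta f/\sqrt g$ is the normal
displacement. Hence $\delta\Tr\log B_D\simeq\delta W_D$ by (\ref{two}). Moreover
$\Tr\log$ is additive on products, because
$\partial_\lambda\Tr\log A=\Tr A^{-1}\partial_\lambda A$. Together with
(\ref{flat}) and the second of (\ref{two}), this proves the master formulae
\begin{align}
W_D&\simeq W_0+\int_0^\infty dy\,\Tr R(y)+\Tr\log B_D,\label{masterD}\\
W_R&\simeq W_0+\int_0^\infty dy\,\Tr R(y)+\Tr\log\omega
+\Tr\log\big(B_R\,\omega^{-1}\big).\label{masterR}
\end{align}
Both $B_D$ and $B_R\omega^{-1}$ equal $1$ plus insertions. By (\ref{tree}),
(\ref{Qm}) and (\ref{B}), every order in $f$, $V$, $S$ is thus an explicit finite
sum. The term $\Tr\log\omega$ only reverses the sign of the leading surface term.

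\subsection{Evaluation of the master formulae}

Once the denominators are expanded in the $\partial_j$, each term is a closed
chain of insertions times a smooth function $F(w_1,\dots,w_n)$, homogeneous of
some degree $-\alpha$. This includes the vertex
$f^m\nabla f\cdot\nabla=\nabla(f^{m+1})\cdot\nabla/(m+1)$, since
$2(P_j-P_{j-1})\cdot(q+P_j)=w_j-w_{j-1}+(P_j-P_{j-1})^2$. The sum over $q$ may
be replaced by an integral, with error $O(\lambda^{-\infty})$.

First let $F=\prod_jw_j^{-\alpha_j}$ with large positive $\alpha_j$. Introduce
Schwinger parameters $Tu_j$ with $\sum u_j=1$, integrate over $q$ and compare
with (\ref{W}). The term contributes to $\sum a_nT^n$ the amount
\begin{equation}
-2\sqrt\pi\;T^{\alpha+\frac12}
\Big\langle\exp\Big[-T\sum_{i<j}u_iu_j(P_i-P_j)^2\Big]\Big\rangle,
\qquad
\langle u^m\rangle=\frac{(-\partial_w)^mF\,|_{w=1}}{\Gamma(\alpha+|m|)},
\label{rule}
\end{equation}
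where $m$ is a multi-index. The formula for $\langle u^m\rangle$ is the Dirichlet
integral over the $u_j$.

For general $F$, expand in the differences $w_j-w_1=O(1+|q|)$. This expansion is
asymptotic at large $\lambda$, and its terms are combinations of monomials of
degree $-\alpha$. At a fixed order, both the exact coefficient and (\ref{rule})
are linear in a finite jet of $F$ at $w=1$, and for monomials both are analytic
in the exponents. So (\ref{rule}) holds for every $F$.

The $u_j$ are the worldline intervals between insertions, and the exponent in
(\ref{rule}) is the string-inspired one, built from
$G_S(\tau)=|\tau|-\tau^2$. A coefficient is now obtained as follows:
\begin{enumerate}
\item[(i)] expand the logarithm to the required number of insertions;
\item[(ii)] expand the denominators of (\ref{tree}) in normal derivatives;
\item[(iii)] expand the exponential in (\ref{rule}) and differentiate $F$ at $w=1$.
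\end{enumerate}

For $f=0$ the derivation also holds when $V(y)$ is a tangential differential
operator of order at most two, with $H$ of Laplace type. Any metric and gauge
field are of this form in a collar, in Gaussian coordinates and axial gauge,
after the field is rescaled by the square root of the volume density. Powers of
$q$ in the vertices are generated by inserting
$\exp(J^2/4T-J\cdot\sum u_jP_j)$ in (\ref{rule}) and differentiating in $J$. For
mixed conditions with a constant projector $\Pi$ on the Robin components, the
resolvent identity holds with $\Lambda-S$ replaced by $\Pi(\Lambda-S)\Pi$. The
last two traces in (\ref{masterR}) are then compressed to the range of $\Pi$.

\section{The coefficient $a_3$ for a curved boundary}

We now take a scalar field and set $V=0$. The potential is restored at the end.
Our sign is $L=1$ on the unit sphere bounding a ball, and
$p_k=\operatorname{tr}L^k$. From here on $\nabla$ is the covariant derivative of
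the boundary. Then $a_3=\int_{\partial M}c$, with $c$ of weight five.

Terms of $c$ with four derivatives are linear, hence divergences. Terms with two
derivatives are cubic, and can be arranged with the derivatives on different
factors. The Codazzi equation makes $\nabla L$ totally symmetric, and gives
$\Delta L_{ab}=\nabla_a\nabla_bp_1+O(L^3)$. Partial integration then eliminates
$p_1|\nabla L|^2$, $S|\nabla L|^2$ and $L^{ab}\nabla_cL_{ae}\nabla^cL_b{}^e$.
Thus $c$ is a polynomial in $S$ and the $p_k$ plus a combination of
\begin{align*}
I_1&=p_1|\nabla p_1|^2,& I_2&=\nabla p_1\cdot\nabla p_2,&
I_3&=L(\nabla p_1,\nabla p_1),\\
J_1&=S|\nabla p_1|^2,& J_2&=p_1\nabla S\cdot\nabla p_1,&
J_3&=\nabla S\cdot\nabla p_2,& J_4&=L(\nabla S,\nabla p_1),\\
N_1&=p_1|\nabla S|^2,& N_2&=S\,\nabla S\cdot\nabla p_1,&
N_3&=L(\nabla S,\nabla S),& N_4&=S|\nabla S|^2 .
\end{align*}
The three-point function fixes these gradient terms. The ball fixes the
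polynomial up to a few constants, and conformal invariance fixes the rest, in
the manner of Ref.~\cite{BG}.

\subsection{The three-point function}

For $V=0$ we have $Q_m=(-\omega)^m/m!$. With
$\Theta[F]=\lambda F-\nabla\cdot F\nabla$,
\[
B_R\,\omega^{-1}=1+\sum_{m\ge1}\frac{(-1)^m}{m!}\,\Theta[f^m]\,\omega^{m-2}
-\sum_{m\ge0}\frac{(-f)^m}{m!}\sqrt g\,S\,\omega^{m-1}.
\]
The terms $fff$, $Sff$, $fSS$ of $a_3$ carry eight, six and four derivatives.
Cubic terms of the master formulae with fewer than three vertices cannot supply
these. They have a single line, or two lines with $F$ polynomial in one of the
$w_j$, and by (\ref{rule}) they carry at most four, two and zero derivatives.
What remains is
\[
-\tfrac13\Tr(f\omega)^3\quad\text{(Dirichlet)},\qquad
-\tfrac13\Tr\big[(\Theta[f]+S)\,\omega^{-1}\big]^3\quad\text{(Robin)}.
\]

Let vertex $i$ have squared momentum $x_i$ and lie opposite to line $i$. Then
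$\Theta[f]$ at vertex 1 is $f\,\Theta_1$ with $\Theta_1=(w_2+w_3-x_1)/2$, and
cyclically. Write $E(G)$ for the $T^3$ term of (\ref{rule}) with
$F=G/\omega_1\omega_2\omega_3$. For $n=n_1+n_2+n_3$,
\[
E(w_1^{n_1}w_2^{n_2}w_3^{n_3})=\frac{2\sqrt\pi\,(-1)^n}{\Gamma(n+\frac72)}
\sum_{r_1+r_2+r_3=n+1}\ \prod_{i=1}^3\big(\tfrac12-n_i\big)_{n+1-r_i}
\frac{x_i^{r_i}}{r_i!},
\]
where $(a)_k$ is the rising factorial. Let $m_4$, $m_{31}$, $m_{22}$, $m_{211}$
be the monomial symmetric polynomials in the $x_i$. We get
\begin{align*}
E(1)&=\tfrac4{15}(x_1+x_2+x_3),\\
E(w_2+w_3)&=\tfrac2{105}\big[3x_1^2-3(x_2-x_3)^2+4x_1(x_2+x_3)\big],\\
E\big((w_1+w_2)(w_1+w_3)\big)&=\tfrac2{315}\big[4x_1^3-x_2^3-x_3^3
-9x_1^2(x_2+x_3)+6x_1(x_2^2+x_3^2)\\
&\qquad\qquad+3x_2x_3(x_2+x_3)+6x_1x_2x_3\big],\\
E\Big(\prod_{i<j}(w_i+w_j)\Big)&=\tfrac1{6930}\big[15m_4-56m_{31}+82m_{22}+72m_{211}\big].
\end{align*}
The cubic kernels of $a_3$, with the fields listed in the order $1,2,3$, are
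\begin{align*}
fff,\ \text{Dirichlet}:&& -\tfrac13E(w_1w_2w_3)
&=\tfrac1{166320}\big[25m_4-20m_{31}-10m_{22}-12m_{211}\big],\\
fff,\ \text{Robin}:&& -\tfrac13E(\Theta_1\Theta_2\Theta_3)
&=\tfrac1{166320}\big[161m_4+12m_{31}-346m_{22}+852m_{211}\big],\\
Sff:&& -E(\Theta_2\Theta_3)
&=-\tfrac2{315}\big[x_1^3-3x_1(x_2-x_3)^2+2(x_2+x_3)^3\big],\\
fSS:&& -E(\Theta_1)
&=\tfrac1{105}\big[11x_1^2+10x_1(x_2+x_3)+3(x_2-x_3)^2\big],\\
SSS:&& -\tfrac13E(1)&=-\tfrac4{45}(x_1+x_2+x_3).
\end{align*}

At this order $L_{ab}=\partial_a\partial_bf$, and the quintic polynomial part of
$c$ does not contribute. The symmetrized kernels of the invariants are
\begin{gather*}
I_1:\,-\tfrac16m_{211},\qquad
I_2:\,-\tfrac1{12}(m_4-2m_{31}+2m_{22}+2m_{211}),\qquad
I_3:\,\tfrac1{12}(m_{211}+2m_{22}-m_{31}),\\
J_1:\,\tfrac12x_2x_3(x_2+x_3-x_1),\qquad J_2:\,\tfrac12x_1x_2x_3,\qquad
J_3:\,\tfrac14x_1(x_1-x_2-x_3)^2,\\
J_4:\,\tfrac18x_3\big[(x_1-x_3)^2-x_2^2\big]+(2\leftrightarrow3),\qquad
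N_1:\,\tfrac12x_1(x_1-x_2-x_3),\\
N_2:\,-\tfrac12x_1^2,\qquad N_3:\,\tfrac14\big[x_1^2-(x_2-x_3)^2\big],\qquad
N_4:\,\tfrac16(x_1+x_2+x_3).
\end{gather*}
Within each sector they are linearly independent. Matching gives the gradient
parts of $c$,
\begin{align}
\mathcal G_D&=\frac{\mathcal I}{13860},\qquad
\mathcal I=16I_1-25I_2-30I_3,\label{GD}\\
\mathcal G_R&=-\frac{432I_1+161I_2+334I_3}{13860}
-\frac8{315}(4J_1+6J_2+J_3+4J_4)\nonumber\\
&\quad-\frac4{105}(5N_1+12N_2+3N_3)-\frac8{15}N_4 .\label{GR}
\end{align}

\subsection{The ball}

Ball coefficients can be computed by the methods of Ref.~\cite{ball}. We need
them as polynomials in $d$, so we derive them from (\ref{two}). On the unit ball
$\Lambda$ has eigenvalues $X-\frac{d-1}2$, where
$X=\sqrt\lambda\,I_\nu'(\sqrt\lambda)/I_\nu(\sqrt\lambda)$ and
$\nu\in\frac{d-1}2+\mathbb N_0$. The multiplicity is
$\frac{2\nu}{(d-1)!}\prod_{j=1}^{d-2}(\nu-\frac{d-1}2+j)$.

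Put $\Omega^2=\lambda+\nu^2$ and $t=\lambda/\Omega^2$. Bessel's equation reads
$X^2+2\lambda\partial_\lambda X=\Omega^2$. The uniform expansion \cite{Olver}
$X\sim\Omega+\sum_{n\ge0}X_n(t)\Omega^{-n}$ therefore obeys $X_0=-t/2$ and
\[
2X_{n+1}=-\sum_{i+j=n}X_iX_j-\big[2t(1-t)\partial_t-nt\big]X_n .
\]
This gives
\begin{align*}
X_1&=\tfrac12t-\tfrac58t^2,\qquad X_2=-\tfrac12t+\tfrac94t^2-\tfrac{15}8t^3,\qquad
X_3=\tfrac12t-\tfrac{47}8t^2+\tfrac{221}{16}t^3-\tfrac{1105}{128}t^4,\\
X_4&=-\tfrac12t+\tfrac{27}2t^2-\tfrac{531}8t^3+\tfrac{1695}{16}t^4-\tfrac{1695}{32}t^5,\\
X_5&=\tfrac12t-\tfrac{233}8t^2+\tfrac{1057}4t^3-\tfrac{51383}{64}t^4
+\tfrac{248475}{256}t^5-\tfrac{414125}{1024}t^6 .
\end{align*}
For constant $S$ and $s=S+\frac{d-1}2$, the odd terms of
$\log(X-s)\sim\log\Omega+\sum Y_n\Omega^{-n}$ are
\begin{align*}
Y_1&=-s-\tfrac12t,\\
Y_3&=-\tfrac12t+\tfrac52t^2-\tfrac{107}{48}t^3+s\big(\tfrac12t-\tfrac78t^2\big)
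-\tfrac12s^2t-\tfrac13s^3,\\
Y_5&=-\tfrac12t+14t^2-71t^3+\tfrac{929}8t^4-\tfrac{75783}{1280}t^5
+s\big(\tfrac12t-\tfrac{53}8t^2+\tfrac{273}{16}t^3-\tfrac{1463}{128}t^4\big)\\
&\quad+s^2\big(-\tfrac12t+3t^2-\tfrac{49}{16}t^3\big)
+s^3\big(\tfrac12t-\tfrac98t^2\big)-\tfrac12s^4t-\tfrac15s^5 .
\end{align*}

Since $c$ is polynomial in $d$, we may assume $d\ge8$. The Euler--Maclaurin
corrections then enter beyond $a_3$, and sums over $\nu$ become integrals. In
particular, the sum of $e^{-T\nu^2}$ with multiplicities is, to the order needed,
$|S^d|(4\pi T)^{-d/2}\sum h_jT^j$, with $h_0=1$ and
\begin{gather*}
h_1=-\frac{(d-1)(d-3)}{12},\qquad h_2=\frac{(d-1)(d-3)(d-5)(5d-3)}{1440},\\
h_3=-\frac{(d-1)(d-3)(d-5)(d-7)(35d^2-28d+9)}{362880}.
\end{gather*}
Only odd $n$ contribute to $a_3$. With $j=(5-n)/2$, a term
$\nu^{2b}\Omega^{-n-2b}$ of $W$ contributes
$-2\sqrt\pi\,h_j(\frac d2-j)_b/\Gamma(\frac n2+b)$ to $c$. By the
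Chu--Vandermonde identity, $t^b\Omega^{-n}$ then contributes
\[
-\frac{2\sqrt\pi}{\Gamma(n/2)}\,h_j\,[t^b]_n,\qquad
[t^b]_n=\prod_{i=0}^{b-1}\frac{5-d+2i}{n+2i}.
\]
Apply (\ref{two}) to a dilation, under which $a_3$ scales with the power $d-5$
of the radius, and to the change of boundary condition:
\begin{align*}
(d-5)\,c_D&=h_3-2h_2[X_1]_1-4h_1[X_3]_3-\tfrac83[X_5]_5,\\
c_R-c_D&=-2h_2[Y_1]_1-4h_1[Y_3]_3-\tfrac83[Y_5]_5 .
\end{align*}
The result is
\begin{align}
c_D&=\frac{-40d^5+331d^4+250d^3-5275d^2+7182d}{405405},\label{ballD}\\
c_R&=\frac{4828d^5+3935d^4+14870d^3+28585d^2+29142d}{2027025}
+S\,\frac{38d^4+36d^3+70d^2+48d}{945}\nonumber\\
&\quad+S^2\,\frac{244d^3+168d^2+116d}{945}+S^3\,\frac{244d^2+68d}{315}
+\frac{16d}{15}S^4+\frac8{15}S^5 .\label{ballR}
\end{align}

On the ball $p_k=d$ for every $k$. So (\ref{ballD}) and (\ref{ballR}) fix the
polynomial part of $c$, except that they do not separate $p_1p_2^2$ from
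$p_1^2p_3$, $p_1p_4$ from $p_2p_3$, or $Sp_1p_3$ from $Sp_2^2$. Call $\kappa_1$,
$\kappa_2$, $\kappa_3$ the coefficients of the first member of each pair, in
units of the denominators displayed above.

\subsection{Conformal invariance}

For $D=6$ the coefficient $a_3$ is conformally invariant, provided that
$\hat S=S+\frac25p_1$ transforms with weight one \cite{BG}. An infinitesimal
special conformal transformation keeps the metric flat and has Weyl factor
$e^{2\sigma}$, with $\sigma$ a linear function on $\mathbb R^6$. Put
$\psi=-\partial_n\sigma$ and $v=\nabla\sigma$. The Gauss--Weingarten equations
give
\[
\nabla_av_b=-\psi L_{ab},\qquad\nabla\psi=Lv,
\]
and the variations are $\delta L^a{}_b=-\sigma L^a{}_b+\psi\delta^a_b$ and
$\delta\hat S=-\sigma\hat S$. Terms with undifferentiated $\sigma$ cancel against
the area element. Omitting them, and with $p_0=5$,
\begin{gather*}
\delta p_k=k\psi p_{k-1},\qquad\delta\nabla\hat S=-\hat Sv,\qquad
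\delta\nabla p_1=-p_1v+5Lv,\\
\delta\nabla p_2=-2p_2v+2p_1Lv+2\psi\nabla p_1 .
\end{gather*}

Substituting $S=\hat S-\frac25p_1$ in (\ref{GR}) gives
\[
\mathcal G_R=\frac{101}{125}\,\frac{\mathcal I}{13860}-\frac8{7875}\,\mathcal J
+O(\hat S^2),\qquad
\mathcal J=4\hat J_1-12\hat J_2+25\hat J_3+10\hat J_4,
\]
where $\hat J_i$ is $J_i$ with $\hat S$ in place of $S$. Using
$\dv L=\nabla p_1$ and $\dv L^2=L\nabla p_1+\frac12\nabla p_2$, one finds
\begin{align*}
\delta\mathcal I&=v\cdot\dv\big(-89p_1^3+175p_1p_2+235p_1^2L-125p_2L-300p_1L^2\big),\\
\delta\mathcal J&=v\cdot\dv\big[\hat S\,(12p_1^2-50p_2-20p_1L+50L^2)\big].
\end{align*}
For any tensor $Z$ we have $\int v\cdot\dv Z=\int\psi\operatorname{tr}(ZL)$, so
\begin{align*}
\delta\!\int\mathcal I&=\int\psi\,\big(-89p_1^4+410p_1^2p_2-125p_2^2-300p_1p_3\big),\\
\delta\!\int\mathcal J&=\int\psi\,\hat S\,\big(12p_1^3-70p_1p_2+50p_3\big).
\end{align*}

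The part of the Robin polynomial that is linear in $\hat S$ is
\[
\frac{\hat S}{945}\Big[\tfrac{78}{125}p_1^4-\tfrac{12}{25}p_1^2p_2
+\big(\kappa_3-\tfrac{464}5\big)p_1p_3+(70-\kappa_3)p_2^2+48p_4\Big].
\]
Adding its variation to that of $-\frac8{7875}\mathcal J$ leaves
$\frac{64-\kappa_3}{945}\int\psi\hat S\,(p_1p_2-5p_3)$. As $\hat S$ is
arbitrary, $\kappa_3=64$.

At $\hat S=0$ the variation of $a_3$ is $\int\psi\,U$, with $U$ a quartic
polynomial in $L$. Define
\begin{gather*}
U_0=p_1^4-6p_1^2p_2+3p_2^2+8p_1p_3-6p_4,\\
U_1=p_1^2p_2+5p_2^2-10p_1p_3,\qquad U_2=5p_4+2p_1p_3-3p_2^2 .
\end{gather*}
Collecting the polynomial and gradient contributions, we obtain
\begin{align}
405405\;U_D&=-\tfrac{11765}4U_0+(\kappa_1+60)\,U_1
+\big(\kappa_2+\tfrac{7305}2\big)U_2,\label{UD}\\
2027025\;U_R&=-\tfrac{44785}4U_0+(\kappa_1+480)\,U_1
+\big(\kappa_2-\tfrac{50955}2\big)U_2 .\label{UR}
\end{align}

The integral $\int\psi\,U$ must vanish on every closed hypersurface. Add a normal
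ripple $\epsilon^2\rho\,\chi\cos(z^1/\epsilon)$, with $z^1$ a local coordinate
and $\chi$ a cutoff function. As $\epsilon\to0$ only $L$ changes, by
$-\rho\chi\cos(z^1/\epsilon)\,dz^1\otimes dz^1$. The term of order $\rho^2$ shows
that $U$ has vanishing second derivative in every such rank-one direction. Hence
$U$ is affine in each principal curvature. Being symmetric and quartic, it is a
multiple of the fourth elementary symmetric function, which is $U_0/24$. For
$d=5$ the polynomials $U_0$, $U_1$, $U_2$ are independent, so the coefficients
of $U_1$ and $U_2$ in (\ref{UD}) and (\ref{UR}) vanish.

\subsection{The complete coefficient}

All constants are now fixed. For a smooth bounded domain in $\mathbb R^D$, with
any $D$ and $V=0$,
\begin{align}
a_3^{D}=\int_{\partial M}\Big\{&\frac1{405405}\Big[-40p_1^5+331p_1^3p_2+310p_1^2p_3
-60p_1p_2^2\nonumber\\
&\qquad\qquad-\tfrac{7305}2p_1p_4-\tfrac{3245}2p_2p_3+7182p_5\Big]
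+\mathcal G_D\Big\},\label{a3D}\\[4pt]
a_3^{R}=\int_{\partial M}\Big\{&\frac1{2027025}\Big[4828p_1^5+3935p_1^3p_2
+15350p_1^2p_3-480p_1p_2^2\nonumber\\
&\qquad\qquad+\tfrac{50955}2p_1p_4+\tfrac{6215}2p_2p_3+29142p_5\Big]\nonumber\\
&+\frac S{945}\big[38p_1^4+36p_1^2p_2+64p_1p_3+6p_2^2+48p_4\big]\nonumber\\
&+\frac{S^2}{945}\big[244p_1^3+168p_1p_2+116p_3\big]
+\frac{S^3}{315}\big[244p_1^2+68p_2\big]\nonumber\\
&+\frac{16}{15}S^4p_1+\frac8{15}S^5+\mathcal G_R\Big\},\label{a3R}
\end{align}
with $\mathcal G_D$ and $\mathcal G_R$ given by (\ref{GD}) and (\ref{GR}).

The potential needs no new calculation. Let $a_2(F;V)$ be the coefficient of
$(4\pi T)^{-D/2}T^2$ in $\Tr(Fe^{-TH})$, computed in Ref.~\cite{BG}. Duhamel's
formula gives $a_3[V]=a_3[0]-\int_0^1d\rho\;a_2(V;\rho V)$.

The derivation is overdetermined, which checks the arithmetic. The Dirichlet and
the Robin three-point functions independently produce the same combination
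$\mathcal I$, whose variation is free of gradients after integration. The
variation linear in $\hat S$ contains three monomials, and the single constant
$\kappa_3$ cancels them all. In each of (\ref{UD}) and (\ref{UR}), five quartic
monomials collapse to three structures.

For $D=6$, with $\hat S=0$ in the Robin case, $a_3/(4\pi)^3$ is the integrated
conformal anomaly of the domain. On the ball both conditions give $1/1512$, half
of the known value $1/756$ for $S^6$.

\section{The half-space coefficients $a_5$ and $a_{11/2}$}\label{half}

We return to the setting of Ref.~\cite{BCPS}, with $f=S=0$ and scalar $V$, and
write $V_a=\partial_y^aV$. Let $K_M$ be the string-inspired bulk series
\[
K_M=\frac1{(4\pi T)^{D/2}}\int_M\sum_n\frac{(-T)^n}{n!}\int_0^1d^n\tau\,
\exp\Big[-T\sum_{i<j}G_S(\tau_i-\tau_j)\,\partial_{\mu}^{(i)}\partial_{\mu}^{(j)}\Big]
V^{(1)}\cdots V^{(n)} .
\]
We write the trace as
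\begin{equation}
K=K_M+\frac1{(4\pi T)^{D/2}}\int_{\partial M}e^{-TV}\sum_nT^n
\big(b_n^{\rm dir}\mp b_n^{\rm ind}\big),
\label{split}
\end{equation}
with the upper sign for Dirichlet and the lower one for Neumann conditions.

By (\ref{masterR}), $2b^{\rm ind}$ comes from
$\Tr\log\omega+\Tr\log(1+R\omega^{-1})$ at $y=0$. The Dirichlet term
$b^{\rm dir}-b^{\rm ind}$ comes from (\ref{flat}). Its integrand and that of
$K_M$ have equal integrals when $V$ is supported away from the boundary. Their
symmetrized difference is therefore divisible by $\partial_1+\dots+\partial_n$,
and minus the quotient is the boundary term.

Split $V=V(0,z)+\tilde V$. The first part does not couple to the normal
coordinate of the worldline. Its insertions are summed by tangential Wick
contractions, using $\int_0^1G_S^k=\frac16,\frac1{30},\frac1{140}$ for $k=1,2,3$,
and they produce the factor $e^{-TV}$. Since $V_a$ has weight $a+2$, at most three
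factors of $\tilde V$ occur up to $b_{11/2}$. When there are three, no tangential
derivative occurs.

For one and two factors, let $\varsigma=\omega_0+\omega_1$. The functions to be
inserted in (\ref{rule}) are
\begin{align*}
\Tr R:&\quad\frac1{2\omega-\partial},&&
\frac{-1}{(2\omega_0-\partial_1-\partial_2)(\varsigma-\partial_1)(\varsigma-\partial_2)},\\
\Tr\log(1+R\omega^{-1}):&\quad\frac1{\omega(2\omega-\partial)},&&
\frac{-1}{\omega_0(\varsigma-\partial_1)(\varsigma-\partial_2)}
\Big[\frac1{2\omega_0-\partial_1-\partial_2}+\frac1{2\omega_1}\Big].
\end{align*}

For three factors we may drop the dependence on $z$ and set $V(0)=0$. With
$\mu=2\omega$, the relevant terms of (\ref{tree}) are
\[
R(0)=\frac{V_1}{\mu^2}+\frac{V_2}{\mu^3}-\frac{5V_1^2}{\mu^5}-\frac{18V_1V_2}{\mu^6}
+\frac{60V_1^3}{\mu^8}+\frac{442V_1^2V_2}{\mu^9}+\dots
\]
The cubic terms of $\log(1+2R/\mu)$ are then
$\frac{428}3V_1^3\mu^{-9}+984V_1^2V_2\mu^{-10}$.

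By (\ref{ric}), the part of $R$ even in $\mu$ equals
$\frac12\partial_y\log(1+2R_{\rm odd}/\mu)$. Its integral in (\ref{flat})
contains $-452V_1^2V_2\mu^{-10}$. The cubic $\mu^{-9}$ term of $R(y)$ gives the
$T^5$ density
\[
-\tfrac1{1680}\big(70V^2V_4+392VV_1V_3+266VV_2^2+442V_1^2V_2\big),
\]
while $K_M$ has $-\frac1{120}VV_2^2-\frac1{72}V_1^2V_2$. The difference is
$-\frac1{1680}\partial_y\big(70V^2V_3+252VV_1V_2+\frac{500}9V_1^3\big)$, so the
Dirichlet term is $\frac{25}{756}V_1^3$.

We now collect all terms. Below, $\nabla^kA\cdot\nabla^kB$ denotes the full
contraction of $k$ tangential derivatives on each factor. The nonzero indirect
coefficients are
\begin{align*}
b^{\rm ind}_{1/2}&=\tfrac12\sqrt\pi,\qquad b^{\rm ind}_2=-\tfrac12V_1,\qquad
b^{\rm ind}_{5/2}=-\tfrac18\sqrt\pi\,V_2,\qquad b^{\rm ind}_3=-\tfrac1{12}V_3,\\
b^{\rm ind}_{7/2}&=\sqrt\pi\big[-\tfrac1{64}V_4+\tfrac3{32}V_1^2-\tfrac1{24}|\nabla V|^2\big],\\
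b^{\rm ind}_4&=-\tfrac1{120}V_5+\tfrac16V_1V_2-\tfrac1{12}\nabla V\!\cdot\!\nabla V_1,\\
b^{\rm ind}_{9/2}&=\sqrt\pi\big[-\tfrac1{768}V_6+\tfrac5{128}V_1V_3+\tfrac5{192}V_2^2
-\tfrac1{48}\nabla V\!\cdot\!\nabla V_2-\tfrac{15}{1024}|\nabla V_1|^2
+\tfrac1{240}|\nabla^2V|^2\big],\\
b^{\rm ind}_5&=-\tfrac1{1680}V_7+\tfrac1{40}V_1V_4+\tfrac1{24}V_2V_3-\tfrac{107}{2520}V_1^3
-\tfrac1{72}\nabla V\!\cdot\!\nabla V_3-\tfrac1{40}\nabla V_1\!\cdot\!\nabla V_2\\
&\quad+\tfrac1{120}\nabla^2V\!\cdot\!\nabla^2V_1+\tfrac1{24}V_1|\nabla V|^2,\\
b^{\rm ind}_{11/2}&=\sqrt\pi\big[-\tfrac1{12288}V_8+\tfrac7{1536}V_1V_5+\tfrac7{768}V_2V_4
+\tfrac{35}{6144}V_3^2-\tfrac{41}{1024}V_1^2V_2\\
&\quad-\tfrac1{384}\nabla V\!\cdot\!\nabla V_4-\tfrac{35}{6144}\nabla V_1\!\cdot\!\nabla V_3
-\tfrac7{1920}|\nabla V_2|^2+\tfrac1{480}\nabla^2V\!\cdot\!\nabla^2V_2\\
&\quad+\tfrac{35}{24576}|\nabla^2V_1|^2-\tfrac1{3360}|\nabla^3V|^2
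+\tfrac1{96}V_2|\nabla V|^2+\tfrac1{32}V_1\nabla V_1\!\cdot\!\nabla V\\
&\quad-\tfrac1{144}\nabla^aV\,\nabla^bV\,\nabla_a\nabla_bV\big].
\end{align*}
The nonzero direct coefficients are
\begin{align*}
b^{\rm dir}_{7/2}&=\tfrac1{64}\sqrt\pi\,V_1^2,\qquad b^{\rm dir}_4=\tfrac1{60}V_1V_2,\qquad
b^{\rm dir}_{9/2}=\sqrt\pi\big[\tfrac1{384}V_1V_3-\tfrac5{1536}|\nabla V_1|^2\big],\\
b^{\rm dir}_5&=\tfrac1{840}V_1V_4-\tfrac{71}{7560}V_1^3
-\tfrac1{280}\nabla V_1\!\cdot\!\nabla V_2,\\
b^{\rm dir}_{11/2}&=\sqrt\pi\big[\tfrac1{6144}V_1V_5+\tfrac1{12288}V_3^2
-\tfrac5{1536}V_1^2V_2-\tfrac7{12288}\nabla V_1\!\cdot\!\nabla V_3\\
&\quad+\tfrac{35}{98304}|\nabla^2V_1|^2+\tfrac1{192}V_1\nabla V_1\!\cdot\!\nabla V\big].
\end{align*}
The boundary parts of $a_5$ and $a_{11/2}$ are the $T^5$ and $T^{11/2}$ terms of
the sum in (\ref{split}), with $e^{-TV}$ expanded. The $V_1^2$ terms of $b_{7/2}$
agree with Eqs.~(2.16) and (3.17) of the first paper in Ref.~\cite{BCPS}.

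\section{Outlook}

The formulae (\ref{masterD}) and (\ref{masterR}) extend the $n$-point master
formulae of the half-space to curved boundaries, matrix potentials and variable
Robin functions, and the rule (\ref{rule}) removes all parameter integrals. Our
explicit $a_3$ is restricted to a flat bulk without gauge field. The terms with
bulk curvature or field strength are covered by the extension given at the end
of Section~1, but we have not evaluated them. They would complete the
six-dimensional counterpart of the five-dimensional boundary anomaly of
Ref.~\cite{AS}.

\end{document}
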